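# A short proof of the convergence rates for the adapted empirical measure under mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirmominov and Wiesel bounded the expected adapted Wasserstein error of the adapted empirical measure for $\eta$-mixing observations. We give a short, self-contained proof for both compact and unbounded support. Duality with centred test functions removes the random conditional laws from the problem, and one Fourier estimate bounds what remains. The proof also saves a factor $\sqrt{\log N}$ in dimension two. We then give short proofs of their concentration and consistency theorems. Consistency turns out to need neither continuous kernels nor smoothing.

## 1. Setting and results

Fix $d\ge1$ and $T\ge2$. A path is a point $x=(x_1,\dots,x_T)\in(\mathbb R^d)^T$. We write $|\cdot|$ for the Euclidean norm, $\|x\|=\sum_t|x_t|$ and $\nu(h)=\int h\,d\nu$. All laws have a finite first moment, and $\mathcal W$ is the 1-Wasserstein distance.

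For a law $\mu$ on paths and $0\le t<T$, let $\mu_u$ be the conditional law of $x_{t+1}$ given $x_{1:t}=u$. For $t=0$ this is the law of $x_1$. We say that $\mu$ has *$L$-Lipschitz kernels* if some version satisfies $\mathcal W(\mu_u,\mu_{u'})\le L|u-u'|$.

A coupling $(\xi,\zeta)$ of $\mu$ and $\nu$ is *bicausal* if, given $(\xi_{1:t},\zeta_{1:t})$, the next steps have laws $\mu_{\xi_{1:t}}$ and $\nu_{\zeta_{1:t}}$. The adapted Wasserstein distance $\mathcal{AW}(\mu,\nu)$ is the infimum of $\mathbb E\|\xi-\zeta\|$ over bicausal couplings.

Let $X^1,\dots,X^N$ be possibly dependent paths, each with law $\mu$. Partition $\mathbb R^d$ into a regular grid of cubes of side
$$\Delta=N^{-1/(T+1)}\quad(d=1),\qquad \Delta=N^{-1/(dT)}\quad(d\ge2).$$
Let $\varphi$ map each cube to its centre, and apply it to paths at each time. Put
$$\mu^N=\frac1N\sum_{n=1}^N\delta_{X^n},\qquad \widehat\mu^N=\frac1N\sum_{n=1}^N\delta_{\varphi(X^n)},\qquad W_N=\mathcal{AW}(\mu,\widehat\mu^N).$$

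With $\operatorname{TV}(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$, the mixing coefficient $\eta(s)$ is the supremum of
$$\operatorname{TV}\Big(\operatorname{Law}(X^{n+s}\mid X^i\in A_i,\ i\le n),\ \operatorname{Law}(X^{n+s}\mid X^i\in A_i,\ i<n)\Big)$$
over $n$ and Borel sets $A_i$ for which the conditioning events have positive probability. The coefficient $\bar\eta(s)\ge\eta(s)$ is defined in the same way, with the tail $(X^j)_{j\ge n+s}$ in place of $X^{n+s}$. Set
$$K=1+2\sum_{s=1}^{N-1}\eta(s),\qquad \bar K=1+\sum_{s=1}^{N-1}\bar\eta(s).$$

**Theorem 1 (main theorem).** *Let $\mu$ have $L$-Lipschitz kernels.*

*(a) If $\mu$ is compactly supported, then, with $C=C(d,T,L,\operatorname{spt}\mu)$,*
$$\mathbb E W_N\le C\sqrt K\cdot\begin{cases}N^{-1/(T+1)},&d=1,\\ N^{-1/(2T)}\sqrt{\log(N+1)},&d=2,\\ N^{-1/(dT)},&d\ge3.\end{cases}$$

*(b) Let $D=d+1$ for $d\le2$ and $D=d$ for $d\ge3$. Let $p\ge1$, $r\ge0$ and*
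$$q>\max\Big\{\tfrac D{D-1}(r+T-1),\ rp+D(T-1)(p-1)\Big\}.$$
*Suppose that $X\sim\mu$ satisfies $\mathbb E|X|^q\le B$ and, for $1\le t<T$,*
$$\mathbb E\Big[\big|X_{t+1}-\mathbb E[X_{t+1}\mid X_{1:t}]\big|^p\,\Big|\,X_{1:t}\Big]\le B(1+|X_{1:t}|)^{rp}.$$
*Then, with $\theta=\min\{1-1/p,\,1/D\}\le1/2$ and $C=C(d,T,L,p,q,r,B)$,*
$$\mathbb EW_N\le CK^\theta N^{-\theta/T}.$$

### Previous results

For independent observations, Backhoff, Bartl, Beiglböck and Wiesel [3] proved (a) with $\log$ in place of $\sqrt{\log}$. Acciaio and Hou [1] obtained the rate in (b).

For mixing observations the result is due to Mirmominov and Wiesel [10, Theorems 4.2 and 4.6]. They have $\log$ in (a) and $\sqrt K$ in (b). Their Assumption 4.5 implies the hypotheses of (b) for a suitable $B$, so Theorem 1 contains both of their theorems.

The constant in (b) depends on the $q$-th moment of $\mu$. This is implicit in [10] and cannot be avoided. For example, $X=(a,\pm a)$ with a fair sign satisfies the kernel hypotheses uniformly in $a$, while $W_1\ge|a|$.

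To my knowledge, the proof in [10] is the only earlier one for dependent data. It has four stages.

1. It imports from [3] a reduction, by dynamic programming, to distances between conditional laws.
2. It estimates random conditional probabilities and inserts them into the multiscale transport bound of Fournier and Guillin [8, Lemmas 5 and 6].
3. It bounds the resulting triple sum by the case analysis in [8].
4. For (b), it recentres and rescales the process cell by cell, transfers the mixing coefficients to the new process, and finishes with the argument of [1].

### What is new

Section 2 is a complete proof of Theorem 1. We test each empirical kernel against functions centred under the *true* kernel. The random denominators then cancel, leaving linear statistics of $\mu^N-\mu$. One Cauchy–Schwarz inequality in Fourier space bounds these statistics.

There is no dynamic programming, no estimate of conditional probabilities, no multiscale transport and no transformed process. From optimal transport we use only Kantorovich–Rubinstein duality and the measurable choice of optimal couplings [12, Chapter 5].

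The Fourier smoothing device is due to Bobkov and Ledoux [4], who used it for the classical Wasserstein distance, including for mixing samples. We prove the localised form that we need. Step 1 below is a forward proof of [3, Lemma 3.1]. Splitting an unbounded variable by its dyadic size, as in Step 4, is standard [8].

Sections 3 and 4 prove the other main results of [10]. They are not needed for Theorem 1.

**Theorem 2** ([10, Theorems 4.8 and 4.10]).

*(a) If $\mu$ is compactly supported, then for $\varepsilon>0$,*
$$\mathbb P(|W_N-\mathbb EW_N|>\varepsilon)\le2\exp\Big(-\frac{N\varepsilon^2}{32\,T^4\operatorname{diam}(\operatorname{spt}\mu)^2\bar K^2}\Big).$$

*(b) Suppose that $\mathcal E=\int e^{\gamma|x|^\alpha}d\mu<\infty$ with $\alpha,\gamma>0$. Let $\varepsilon\ge\Delta$ and $R=(N\varepsilon^2)^{1/(\alpha+2)}$. Then, with $c=c(d,T,\alpha,\gamma,\mathcal E)>0$,*
$$\mathbb P(|W_N-\mathbb EW_N|>\varepsilon)\le2e^{-cR^\alpha/\bar K^2}+\mathcal ENe^{-\gamma R^\alpha}.$$

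**Theorem 3.** *Let $\mu$ have a finite first moment, and let the infinite sequence $(X^n)$ satisfy $\sum_s\bar\eta(s)<\infty$. Then $W_N\to0$ almost surely. More generally, for every sequence $0\le\sigma_N\to0$,*
$$\mathcal{AW}\big(\mu,\ \widehat\mu^N*\mathcal N(0,\sigma_N^2I)\big)\to0\quad\text{almost surely.}$$

Theorem 3 strengthens [10, Theorems 4.13 and 4.14]. Those results need either continuous kernels or a specific positive $\sigma_N$. For unbounded support they also need a higher moment and faster mixing.

## 2. Proof of Theorem 1

Write $\lambda=\mu^N-\mu$. In the definition of $\eta(s)$, take $A_n=A$ and let the other $A_i$ be the whole space. This gives $\operatorname{Cov}(1_A(X^n),1_A(X^{n+s}))\le\eta(s)\mu(A)$. Hence, for every Borel set $A$,
$$\mathbb E\,\lambda(A)^2\le K\mu(A)/N.\tag{1}$$
This is the only property of the sample used in this section.

**Lemma 4.** *Let $A$ be a Borel set of paths, and let $V:A\to\mathbb R^d$ be Borel with $\operatorname{diam}V(A)\le R$. Let $\mathcal F$ be a family of 1-Lipschitz functions with $|f|\le R$ on $V(A)$. Then for $0<\delta\le1$,*
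$$\mathbb E\sup_{f\in\mathcal F}|\lambda(1_Af(V))|\le C_dR\Big(\delta\mu(A)+\sqrt{K\mu(A)S(\delta)/N}\Big),$$
*where $S(\delta)$ equals $1$, $\log(e/\delta)$ or $\delta^{2-d}$ for $d=1$, $d=2$ or $d\ge3$ respectively.*

*Proof.* A function $0\le h\le1_A$ is an average $\int_0^11_{\{h>a\}}\,da$ of indicators of subsets of $A$. A complex function with $|h|\le1_A$ is a combination $h_1-h_2+ih_3-ih_4$ of four such functions. So (1) gives
$$\mathbb E|\lambda(h)|^2\le16K\mu(A)/N\qquad\text{whenever }|h|\le1_A.\tag{2}$$

By translation and scaling, assume that $R=1$ and $|V|\le1$. Clip $f$ between $\pm(2-|v|)_+$. It stays 1-Lipschitz, is unchanged on $V(A)$, and now extends $2\pi$-periodically. By Parseval's identity for $f$ and $\nabla f$, its Fourier coefficients satisfy $\sum_{k\in\mathbb Z^d}(1+|k|^2)|a_k|^2\le5$.

Convolution with $\mathcal N(0,\delta^2I)$ changes $f$ by at most $\sqrt d\,\delta$ and multiplies $a_k$ by $e^{-\delta^2|k|^2/2}$. By Cauchy–Schwarz,
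$$|\lambda(1_Af(V))|\le\sqrt d\,\delta\,(\mu^N+\mu)(A)+\Big(5\sum_k\frac{e^{-\delta^2|k|^2}}{1+|k|^2}\,\big|\lambda(1_Ae^{ik\cdot V})\big|^2\Big)^{1/2}.$$
The right side does not depend on $f$. Take expectations, using Jensen's inequality, (2), and
$$\sum_k\frac{e^{-\delta^2|k|^2}}{1+|k|^2}\le1+C_d\sum_{j\ge1}j^{d-3}e^{-\delta^2j^2}\le C_dS(\delta).\qquad\square$$

**Step 1: couple one step at a time.** Fix the sample and put $\nu=\widehat\mu^N$. Given the past, draw $(\xi_{t+1},\zeta_{t+1})$ from an optimal coupling of $\mu_{\xi_{1:t}}$ and $\nu_{\zeta_{1:t}}$. This coupling is bicausal. Let $e_t$ be the mean of $|\xi_t-\zeta_t|$. The triangle inequality through $\mu_{\zeta_{1:t}}$ gives
$$e_{t+1}\le L(e_1+\dots+e_t)+I_t,\qquad I_t=\int\mathcal W(\nu_{y_{1:t}},\mu_{y_{1:t}})\,\nu(dy).$$
Thus $W_N\le(1+L)^T\sum_{t=0}^{T-1}I_t$. It suffices to bound $\mathbb EI_t$ for a fixed $t$.

**Step 2: cancel the denominators.** Put $V(x)=\varphi(x_{t+1})$. For each sequence $g$ of $t$ grid centres, let
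$$G_g=\{x:\varphi(x_{1:t})=g\},\qquad\mathcal F_g=\{f:\ f\text{ is 1-Lipschitz and }\mu_g(f)=0\}.$$
For $t=0$ there is one cell, the whole space. Since $\mu^N(G_g)\,\nu_g(f)=\mu^N(1_{G_g}f(V))$, duality gives
$$I_t=\sum_g\mu^N(G_g)\,\mathcal W(\nu_g,\mu_g)=\sum_g\sup_{f\in\mathcal F_g}\mu^N(1_{G_g}f(V)).$$
For $f\in\mathcal F_g$, the corresponding integral under $\mu$ is small:
$$|\mu(1_{G_g}f(V))|\le\int_{G_g}\big(\sqrt d\,\Delta+\mathcal W(\mu_{x_{1:t}},\mu_g)\big)\,\mu(dx)\le C\Delta\,\mu(G_g).\tag{3}$$
Therefore
$$I_t\le C\Delta+\sum_g\sup_{f\in\mathcal F_g}|\lambda(1_{G_g}f(V))|.\tag{4}$$

**Step 3: proof of (a).** At most $C\Delta^{-d(T-1)}$ cells have positive mass, and the others almost surely contribute nothing. For a cell of positive mass, let $A=G_g\cap\operatorname{spt}\mu$. Then $\operatorname{diam}V(A)\le C$. By (3), each $f(V)$ with $f\in\mathcal F_g$ has bounded mean on $A$, so $|f|\le C$ on $V(A)$.

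Apply Lemma 4 with $\delta=\Delta$ and sum over the cells by Cauchy–Schwarz:
$$\mathbb EI_t\le C\Delta+C\sqrt{KS(\Delta)/M},\qquad M:=N\Delta^{d(T-1)}=\Delta^{-\max(d,2)}.$$
The ratio $S(\Delta)/M$ equals $\Delta^2$ for $d\ne2$ and $\Delta^2\log(e/\Delta)$ for $d=2$. This proves (a). $\square$

**Step 4: proof of (b).** If $p=1$, then $\theta=0$ and the independent coupling gives $\mathbb EW_N\le C$. So let $p>1$, and put $\tau=1/(1-\theta)=\min\{p,D/(D-1)\}$. The two lower bounds on $q$ are the values of $rz+D(T-1)(z-1)$ at $z=D/(D-1)$ and $z=p$. The first is at least $D/(D-1)$. Hence
$$q>\tau,\qquad q-r\tau>d(T-1)(\tau-1).\tag{5}$$

In Lemma 4 we have $S(\delta)\le\delta^{2-D}\le\delta^{2-1/\theta}$. For $\mu(A)>0$, the choice $\delta=(K/(N\mu(A)))^\theta$ gives
$$\mathbb E\sup_{f\in\mathcal F}|\lambda(1_Af(V))|\le CR\,(K/N)^\theta\mu(A)^{1/\tau}.\tag{6}$$
If this $\delta$ exceeds $1$, or if $\mu(A)=0$, then (6) follows from the trivial bound $2R\mu(A)$.

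For $x\in G_g$ let $\rho(x)=1+\int|V(x)-v|\,\mu_g(dv)$. On $G_g$ we have $|f(V)|\le\rho$ for $f\in\mathcal F_g$, and $|V(x)-V(x')|\le\rho(x)+\rho(x')$. So (6) applies to $A_{g,j}=G_g\cap\{2^j\le\rho<2^{j+1}\}$ with $R=2^{j+2}$. By (4),
$$\mathbb EI_t\le C\Delta+C(K/N)^\theta\sum_g\sum_{j\ge0}2^j\mu(A_{g,j})^{1/\tau}.\tag{7}$$

Let $U=1+|X_{1:t}|$ and $Y=|X_{t+1}-\mathbb E[X_{t+1}\mid X_{1:t}]|$. Since the kernels are Lipschitz, $\rho(X)\le C+Y+\mathbb E[Y\mid X_{1:t}]$. As $\tau\le\min\{p,q\}$, the moment hypotheses give $\mathbb E[\rho^\tau\mid X_{1:t}]\le CU^{r\tau}$, and then
$$\mathbb E[\rho^\tau U^{q-r\tau}]\le C,\qquad\mathbb E[\rho^q]\le C.$$
By Hölder's inequality, $\mathbb E[\rho^aU^b]\le C$ for all $(a,b)$ on the segment from $(\tau,q-r\tau)$ to $(q,0)$. By (5), a point near the first end has $a>\tau$ and $b>d(T-1)(\tau-1)$. For this point,
$$\sum_{g,j}2^{ja}(1+|g|)^b\mu(A_{g,j})\le C.$$
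Hölder's inequality now bounds the sum in (7) by
$$C\Big(\sum_{j\ge0}2^{-j\frac{a-\tau}{\tau-1}}\sum_g(1+|g|)^{-\frac b{\tau-1}}\Big)^\theta\le C\Delta^{-dt\theta},$$
because $g$ runs over a grid of mesh $\Delta$ in $\mathbb R^{dt}$ and $b/(\tau-1)>dt$.

Thus $\mathbb EI_t\le C\Delta+C(K/M)^\theta$. Since $\Delta\le M^{-\theta}$ and $M\ge N^{1/T}$, this proves (b). $\square$

## 3. Proof of Theorem 2

The estimator sees only rounded data, so a bounded differences inequality on a finite alphabet suffices. This avoids the differentiation of conditional laws in [10]. The inequality goes back to Kontorovich and Ramanan [9], and the telescoping is that of [10, Lemma 9.7].

**Lemma 5.** *Let $Z^n=\psi(X^n)$, where $\psi$ is a Borel map into a finite set $\mathcal Z$. Suppose that $F:\mathcal Z^N\to\mathbb R$ changes by at most $b$ when one argument changes. Then*
$$\mathbb P(|F(Z)-\mathbb EF(Z)|>\varepsilon)\le2\exp\big(-\varepsilon^2/(2Nb^2\bar K^2)\big).$$

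*Proof.* Fix a value $z^{1:n}$ of $Z^{1:n}$ with positive probability. For $n\le j\le N+1$ let
$$F_j(y^{j:N})=\min_{y^{n:j-1}}F(z^{1:n-1},y^{n:N}).$$
Then $F(z^{1:n-1},\cdot)$ is a constant plus $\sum_{j=n}^N(F_j-F_{j+1})$. The $j$-th term lies in $[0,b]$ and depends only on $y^{j:N}$. By the definition of $\bar\eta$, its means given $Z^{1:n}=z^{1:n}$ and given $Z^{1:n-1}=z^{1:n-1}$ differ by at most $b\bar\eta(j-n)$, where $\bar\eta(0)=1$.

So the martingale $\mathbb E[F(Z)\mid Z^{1:n}]$ has increments bounded by $b\bar K$. The claim is now Azuma's inequality. $\square$

The next proof uses the comparison of adapted and ordinary total variation due to Eckstein and Pammer [6]; see also [2].

**Lemma 6.** *Let $\nu,\nu'$ be laws on a finite set $\mathcal Z$ of paths. Suppose that $\|x-z\|-\|x-z'\|\le H$ for all $x\in\operatorname{spt}\mu$ and $z,z'\in\mathcal Z$. Then*
$$|\mathcal{AW}(\mu,\nu)-\mathcal{AW}(\mu,\nu')|\le2TH\operatorname{TV}(\nu,\nu').$$

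*Proof.* Run any bicausal coupling $(\xi,\zeta)$ of $\mu$ and $\nu$. After each step, draw $\zeta'_{t+1}$ given $\zeta_{t+1}$, with fresh randomness, from a maximal coupling of $\nu_{\zeta_{1:t}}$ and $\nu'_{\zeta'_{1:t}}$. Each process has its own kernel given the past of all three. Hence $(\xi,\zeta')$ is a bicausal coupling of $\mu$ and $\nu'$. Its cost exceeds that of $(\xi,\zeta)$ by at most $H\,\mathbb P(\zeta\ne\zeta')$.

Write $\nu(u)$ for the mass of a history $u$. The probability that $\zeta$ and $\zeta'$ first differ at time $t+1$ is at most
$$\sum_u\min\{\nu(u),\nu'(u)\}\operatorname{TV}(\nu_u,\nu'_u)\le\sum_{u,v}|\nu(u,v)-\nu'(u,v)|\le2\operatorname{TV}(\nu,\nu').$$
For the first inequality, suppose by symmetry that $\nu(u)\le\nu'(u)$. Then $\nu(u)(\nu'_u(v)-\nu_u(v))_+\le(\nu'(u,v)-\nu(u,v))_+$.

Sum over $t$, take the infimum over $(\xi,\zeta)$, and exchange $\nu$ and $\nu'$. $\square$

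Thus $F(z)=\mathcal{AW}(\mu,N^{-1}\sum_n\delta_{z^n})$ satisfies Lemma 5 with $b=2TH/N$.

*Proof of Theorem 2(a).* Take $\mathcal Z=\varphi(\operatorname{spt}\mu)$ and $\psi=\varphi$ on $\operatorname{spt}\mu$. Since $\varphi$ selects a nearest centre,
$$|x_t-\varphi(x_t)|\le|x_t-\varphi(x'_t)|\le|x_t-x'_t|+|x'_t-\varphi(x_t)|\le2|x_t-x'_t|+|x_t-\varphi(x_t)|.$$
So we may take $H=2T\operatorname{diam}(\operatorname{spt}\mu)$, even if the support is smaller than a cube. $\square$

*Proof of Theorem 2(b).* Since $\varepsilon\ge\Delta\ge N^{-1/3}$, we have $R^{\alpha+2}\ge N^{1/3}\ge\max\{1,1/\varepsilon\}$. Define $W'$ like $W_N$, with $\psi(x)=\varphi(x1_{\{|x|\le R\}})$ in place of $\varphi$. The two lemmas with $H=CR$, and Markov's inequality, give
$$\mathbb P(|W'-\mathbb EW'|>\varepsilon/2)\le2e^{-cR^\alpha/\bar K^2},\qquad\mathbb P(W_N\ne W')\le\mathcal ENe^{-\gamma R^\alpha}.$$
The independent coupling shows that $W_N$ and $W'$ have second moments at most $C$. By Cauchy–Schwarz,
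$$|\mathbb EW_N-\mathbb EW'|\le C\sqrt N\,e^{-\gamma R^\alpha/2}\le C\varepsilon R^{5(\alpha+2)/2}e^{-\gamma R^\alpha/2}.$$
This is at most $\varepsilon/2$ once $R$ exceeds a constant $R_0$, and then the claim follows. For $R\le R_0$ the claim is trivial after decreasing $c$ so that $2e^{-cR_0^\alpha}\ge1$. $\square$

## 4. Proof of Theorem 3

Now $K$ and $\bar K$ are bounded in $N$. We repeat Section 2 with a Lipschitz approximation of the kernel, leaving the observations unchanged. This is the classical route to universal consistency in regression [11, 5].

**A tail bound.** For every integrable $h\ge0$,
$$\limsup_N\mu^N(h)\le2\mu(h)\quad\text{almost surely.}\tag{8}$$
We argue as Etemadi does [7]. By (1), Minkowski's inequality and Cauchy–Schwarz,
$$\mathbb E\,\lambda(h\wedge N)^2\le\frac KN\Big(\int_0^N\sqrt{\mu(h>a)}\,da\Big)^2\le\frac{2K}{\sqrt N}\int_0^N\sqrt a\,\mu(h>a)\,da.$$
Summed over $N=1,2,4,\dots$, the right side is at most $C\mu(h)$. The same holds for $N\mu(h>N)$, which bounds $\mathbb P(\max_{n\le N}h(X^n)>N)$. By Borel–Cantelli, $\mu^{2^k}(h)\to\mu(h)$ almost surely. Since $\mu^N(h)\le2\mu^{2^k}(h)$ for $2^{k-1}<N\le2^k$, (8) follows.

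**A Lipschitz kernel.** Fix $t$ and $\varepsilon>0$. For a kernel $\kappa$ put
$$J(\nu)=\int\mathcal W(\nu_{y_{1:t}},\kappa_{y_{1:t}})\,\nu(dy).$$
There is a Lipschitz kernel $\kappa$, with bounded first moments, such that $J(\mu)\le\varepsilon$.

Indeed, Wasserstein space is separable, so $u\mapsto\mu_u$ is an $L^1$ limit of simple kernels $\sum_{i\le m}1_{B_i}(u)\beta_i$. Approximate the vector $(1_{B_i})_{i\le m}$ in $L^1$ by a Lipschitz map, and project that map onto the probability simplex to obtain $(\chi_i)_{i\le m}$. Take $\kappa_u=\sum_i\chi_i(u)\beta_i$. Constants below may depend on $\kappa$.

**The empirical error.** Repeat Step 2 with $\mathcal F_g$ defined by $\kappa_g(f)=0$. In (3), use $\mathcal W(\mu_{x_{1:t}},\kappa_g)\le\mathcal W(\mu_{x_{1:t}},\kappa_{x_{1:t}})+C\Delta$. This gives
$$J(\widehat\mu^N)\le\varepsilon+C\Delta+\sum_g\sup_{f\in\mathcal F_g}|\lambda(1_{G_g}f(V))|.$$
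Here $|f(V(x))|\le C(1+|x|)$. So for any integer $R$, the sum is at most $Q_N+C(\mu^N+\mu)(h_R)$, where
$$Q_N=\sum_g\sup_{f\in\mathcal F_g}|\lambda(1_{G_g\cap\{|x|\le R\}}f(V))|,\qquad h_R(x)=(1+|x|)1_{\{|x|>R\}}.$$

The computation in Step 3 gives $\mathbb EQ_N\to0$. Lemma 5 applies to $Q_N$ with $b=C_R/N$, taking $\psi=\varphi$ on $\{|x|\le R\}$ and one extra symbol elsewhere. By Borel–Cantelli, $Q_N\to0$ almost surely. Using (8) and letting $R\to\infty$, we obtain
$$\limsup_NJ(\widehat\mu^N)\le\varepsilon\quad\text{almost surely.}$$

**Smoothing.** Let $\zeta\sim\nu$ and $\zeta'=\zeta+\sigma\Gamma$, where $\Gamma$ is an independent standard Gaussian. Given $(\zeta_{1:t},\Gamma_{1:t})$, the law of $\zeta'_{t+1}$ lies within distance
$$\sqrt d\,\sigma+\mathcal W(\nu_{\zeta_{1:t}},\kappa_{\zeta_{1:t}})+C\sigma|\Gamma_{1:t}|$$
of $\kappa_{\zeta'_{1:t}}$. Its law given $\zeta'_{1:t}$ is an average of these laws. By convexity of $\mathcal W$, we get $J(\nu*\mathcal N(0,\sigma^2I))\le J(\nu)+C\sigma$. Hence $\nu^N=\widehat\mu^N*\mathcal N(0,\sigma_N^2I)$ also satisfies $\limsup_NJ(\nu^N)\le\varepsilon$ almost surely.

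**Conclusion.** Couple $\mu$ and $\nu^N$ as in Step 1. This coupling does not depend on $\kappa$. The triangle inequality through $\kappa_{\xi_{1:t}}$ and $\kappa_{\zeta_{1:t}}$ gives
$$e_{t+1}\le J(\mu)+C(e_1+\dots+e_t)+J(\nu^N).$$
If $e_1,\dots,e_t\to0$ almost surely, then $\limsup_Ne_{t+1}\le2\varepsilon$ almost surely, for every rational $\varepsilon>0$. By induction on $t$, $\mathcal{AW}(\mu,\nu^N)\le\sum_te_t\to0$ almost surely. $\square$
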